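# First Order Phase Transition at Weak Anisotropy in N-Component Two-Scalar Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two $N$-component scalar fields with an exchange symmetry at non-zero temperature. We prove that any positive anisotropy, however weak, makes the phase transition first order when $N$ is large but finite. For an arbitrary number of weakly coupled multiplets, a discontinuity of order one occurs exactly when the potential fails to be convex in the bilinears. At anisotropies of order $1/N$ the $N=\infty$ solution does not decide the question. There we compute the next order in $1/N$ and again find a first order transition.

## 1. Introduction

The order of a high temperature phase transition is set by long wavelength fluctuations, which perturbation theory does not control. Bornholdt, Tetradis and Wetterich [1] treated two real scalar fields with a truncated flow equation. In terms of the anisotropy $x$ defined below, they found a second order transition for $-1<x<2$. Outside this interval they found a first order transition, which becomes arbitrarily weak near the end points. They noted, without working it out, that each field can be promoted to an $N$-component vector. This is the case relevant for extended Higgs sectors.

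The model with $N=1$ has also been studied with the $\epsilon$-expansion [2,3], improved flow equations [4] and simulations [3,5]. For $N\ge2$ the $O(2N)$-symmetric fixed point is found to be unstable [6], and one expects a first order transition for every $x>0$.

This expectation rests on a runaway flow, which is not conclusive. The flow can also end in two successive continuous transitions, as it does in layered systems at $N=\infty$ [7]. In the isotropic three-dimensional theory the $N=\infty$ solution does have a jump [7,8], and this is the closest earlier result. However, jumps at $N=\infty$ can be artifacts of the limit [9]. Established proofs of first order transitions use a strongly non-linear interaction [10] or a jump already present in mean field theory [11]. Rigorous large $N$ results are known for the $O(N)$ model [12]. We know of no proof at finite $N$ that a weak anisotropy makes the transition discontinuous. We give one here, without any truncation.

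We consider $k$ fields $\chi_a\in\mathbb R^N$ on a periodic lattice with $n=L^3N_\tau$ sites. Both $L$ and $N_\tau\ge4$ are even, and the temperature is $T=1/N_\tau$. Dropping the time direction and setting $T=1$ gives the three-dimensional theory, which is covered as well. The action is

$$S=\frac12\sum_{r,\nu,a}|\chi_a(r+\hat\nu)-\chi_a(r)|^2+N\sum_rU(Q(r)),\qquad Q_{ab}=\frac{\chi_a\cdot\chi_b}{2N},\tag{1.1}$$

with $U(Q)=m^2\,{\rm tr}\,Q+W(Q)$. Here $W$ is a quadratic form which is positive on non-zero matrices $Q\ge0$. The two-scalar theory has $k=2$, $\rho_a=Q_{aa}$ and

$$W=\frac\lambda2(\rho_1^2+\rho_2^2)+g\rho_1\rho_2,\qquad x=\frac g\lambda-1 .\tag{1.2}$$

For $N=1$ this is the potential of ref. [1].

We cross the transition by varying $m^2$ at fixed $T$, which changes the ratio of $T$ to the zero temperature expectation value. The free energy

$$\mathcal F_N(m^2)=-\lim_{L\to\infty}\frac{\ln Z}{Nn}$$

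exists [13] and is concave. A first order transition is a jump of $\mathcal F_N'$. A bar denotes the average over sites. The order parameter is $M^2=\sum_aM_a^2$, with $M_a^2=|\bar\chi_a|^2/2N$.

Our results are the following.

**I) Two scalars.** *Let $\lambda>0$, $x>0$ and $\lambda+g\le16$. There are positive constants $c,\kappa,\eta,N_0$, depending on $\lambda,g,T$, such that for every $N\ge N_0$ the derivative $\mathcal F_N'$ jumps by at least $c$ at a point $m_N^2$. Moreover*

$$\begin{aligned}\liminf_{L\to\infty}\langle M^2\rangle&\ge c&&\text{for } m_N^2-\eta\le m^2<m_N^2,\\ \limsup_{L\to\infty}\langle M^2\rangle&\le e^{-\kappa N}&&\text{for } m_N^2<m^2\le m_N^2+\eta.\end{aligned}\tag{1.3}$$

**II) Any number of multiplets.** *Let $W=a({\rm tr}\,Q)^2+B(Q^\circ)$, where $Q^\circ$ is the traceless part of $Q$.*

*a) If $B\ge0$, every jump of $\mathcal F_N'$ is $O(N^{-1/2})$, locally uniformly in $m^2$.*

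*b) If $B$ takes a negative value, replace $W$ by $\zeta W$. For every sufficiently small $\zeta>0$ there is $c>0$ such that $\mathcal F_N'$ has a jump of at least $c$ for all large $N$.*

This form of $W$ is forced by any symmetry which acts irreducibly on the index $a$. For eq. (1.2) one has $a=(\lambda+g)/4$ and $B=-x\lambda(\rho_1-\rho_2)^2/4$. The large $N$ boundary of the first order region is therefore exactly $x=0$.

**III) Very weak anisotropy.** For $x\lesssim1/N$ the order of the transition depends on the first correction in $1/N$. We calculate it and show that it also gives a first order transition.

Results I and II are theorems. Result III is a calculation within the $1/N$ expansion.

Sections 2 and 3 treat the $N=\infty$ potential. In section 4 we control the fluctuations at finite $N$, by the chessboard and contour strategy of refs. [14,15]. The new ingredients are a determinant bound for neighbouring sites in different phases and a cutoff-dependent stability estimate that holds for all $T$. Results I, II and III are obtained in sections 5, 6 and 7. Constants $C$ never depend on $N$ or $L$.

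## 2. The large $N$ potential

Let $\int_p$ be the normalized average over spatial momenta and Matsubara frequencies, and let $\hat p^2=\sum_\nu(2-2\cos p_\nu)$. We define

$$w(\sigma)=\frac12\int_p\ln\frac{\hat p^2+\sigma}{2\pi},\qquad\rho_c=w'(0),\qquad\delta(\sigma)=\rho_c-w'(\sigma).\tag{2.1}$$

The function $\delta$ is strictly concave and increases from $0$ to $\rho_c$. In appendix A we show that

$$\delta(\sigma)\le C\sqrt\sigma,\qquad \delta(\sigma)=\frac{T\sqrt\sigma}{8\pi}\,(1+o(1))\quad(\sigma\to0),\tag{2.2}$$

$$2\sigma\delta'(\sigma)>\delta(\sigma)-\frac{\sigma}{16}\qquad(\sigma>0).\tag{2.3}$$

For $0<\rho<\rho_c$ the squared mass $\sigma(\rho)$ is defined by $\delta(\sigma)=\rho_c-\rho$. For $\rho\ge\rho_c$ we set $\sigma(\rho)=0$. This function is convex and non-increasing, and it is strictly convex below $\rho_c$. We put

$$f(\rho)=w(\sigma(\rho))-\rho\,\sigma(\rho).\tag{2.4}$$

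Then $f'=-\sigma$. The second derivative is $1/\delta'(\sigma)$ below $\rho_c$ and zero above. Since $\delta'(0^+)=\infty$, the function $f$ is twice continuously differentiable. It is convex and diverges as $\rho\to0$.

The large $N$ potential is

$$F(Q)=U(Q)+{\rm tr}\,f(Q),\qquad\mathcal F_\infty(m^2)=\min_QF(Q).\tag{2.5}$$

Its minima form a compact set $\mathcal M$ of positive definite matrices.

We first bound $Z$ from below, for $N\ge2k$. Take $Q_*\in\mathcal M$ and $\alpha=\sigma(Q_*)+\tau$ with $\tau>0$. As a trial measure we give each of the $N$ components the Gaussian covariance $(-\Delta+\alpha)^{-1}$. We add a constant mean $v$ with $v_a\cdot v_b/2N=P_{ab}$, where $P=(Q_*-\rho_c)_+$. The entries of $Q(r)$ then have variance $O(1/N)$, and Jensen's inequality gives

$$\mathcal F_N\le{\rm tr}\,[w(\alpha)-\alpha w'(\alpha)]+U(w'(\alpha)+P)+C/N .$$

As $\tau\to0$ we have $w'(\alpha)+P\to Q_*$. Also $\sigma(Q_*)P=0$. Hence

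$$\mathcal F_N\le\mathcal F_\infty+C/N.\tag{2.6}$$

We shall need one moment bound. Let $Z'$ be the partition function with $W$ replaced by $W/2$. Since $m^2{\rm tr}\,Q+W/2\ge{\rm tr}\,Q-C$, we have $Z'\le e^{CNn}$. Jensen's inequality gives $Z'/Z\ge\exp(Nn\langle W\rangle/2)$. Together with eq. (2.6) this yields, for large $L$,

$$\langle({\rm tr}\,Q(0))^2\rangle\le C.\tag{2.7}$$

## 3. The phase structure for $N=\infty$

We take the potential (1.2) with $g>\lambda$ and $\lambda+g\le16$. By convexity, ${\rm tr}f(Q)\ge f(\rho_1)+f(\rho_2)$. The inequality is strict if $Q_{12}\ne0$ and one of the $\rho_a$ is below $\rho_c$. We therefore minimize over diagonal matrices first, with $\rho_1\ge\rho_2$. At a minimum

$$\sigma(\rho_1)=m^2+\lambda\rho_1+g\rho_2,\qquad\sigma(\rho_2)=m^2+g\rho_1+\lambda\rho_2,\tag{3.1}$$

$$(\lambda+f''(\rho_1))(\lambda+f''(\rho_2))\ge g^2.\tag{3.2}$$

Four conclusions follow.

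a) *Every minimum has $\rho_2<\rho_c$.* Otherwise eq. (3.2) would read $\lambda^2\ge g^2$. In particular all minima of $F$ are diagonal.

b) *No minimum has $\rho_1=\rho_c$.* Suppose one does, and put $\sigma=\sigma(\rho_2)$. The difference of eqs. (3.1) gives $\sigma=(g-\lambda)\delta(\sigma)$. From eq. (2.3),

$$2\delta'(\sigma)>\frac1{g-\lambda}-\frac1{16}\ge\frac1{g-\lambda}-\frac1{g+\lambda}=\frac{2\lambda}{g^2-\lambda^2}.\tag{3.3}$$

Thus $\lambda(\lambda+1/\delta')<g^2$, in contradiction with eq. (3.2). The value $\rho_c$ marks the onset of a condensate, so a condensate cannot appear continuously.

c) *The two phases coexist at some $m_*^2$.* Let $\mathcal M_0$ consist of the minima with $\rho_1,\rho_2<\rho_c$. Let $\mathcal M_a$, for $a=1,2$, consist of those with $\rho_a>\rho_c$. By a) and b) these sets are compact and partition $\mathcal M$.

The values of $m^2$ for which $\mathcal M_0$ is non-empty form a closed set, and so do those for which $\mathcal M_1$ is non-empty. The two sets cover the real line. The first contains all large positive $m^2$ and the second all large negative $m^2$. They therefore have a common point $m_*^2$.

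d) *At $m_*^2$ the trace $s=\rho_1+\rho_2$ is larger in the ordered phase.* Take $(\rho_1,\rho_2)\in\mathcal M_1$ and $(\rho_1',\rho_2')\in\mathcal M_0$ with $\rho_1'\ge\rho_2'$. Suppose that $s\le s'$. With $\xi=\rho_1-\rho_1'>0$ we have $\rho_2\le\rho_2'-\xi$. The convexity of $\sigma$ gives

$$\sigma(\rho_2)-\sigma(\rho_2')\ge\sigma(\rho_2'-\xi)-\sigma(\rho_2')>\sigma(\rho_1')-\sigma(\rho_1).$$

The sum of eqs. (3.1) is $\sigma(\rho_1)+\sigma(\rho_2)=2m^2+(\lambda+g)s$. It follows that $s>s'$, a contradiction.

## 4. The fluctuations at finite $N$

This section applies to any $k$ and $W$. We fix $m_*^2$ and assume that $\mathcal M$ is a finite union of compact sets $\mathcal M_i$, with $\sigma(Q)\ne\sigma(Q')$ whenever $Q$ and $Q'$ belong to different sets. Distances are measured in the trace norm. We shall prove:

**(P)** *For every small $\epsilon>0$ there are $\kappa,\eta,N_0>0$ such that the following holds for $|m^2-m_*^2|\le2\eta$, $N\ge N_0$ and large $L$. With probability at least $1-e^{-\kappa N}$, there is an index $i$ for which $Q(0)$ lies within $\epsilon$ of $\mathcal M_i$ and $\bar Q$ lies within $\epsilon$ of the convex hull of $\mathcal M_i$.*

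We use the chessboard estimate [15]. Fix a direction $\nu$. The measure is reflection positive for the planes through sites normal to $\nu$, and for the planes between sites normal to the other directions. For a set $\mathcal C$ of pairs of matrices, let $z_\nu(\mathcal C)^n$ be the probability that $(Q(r),Q(r\pm\hat\nu))\in\mathcal C$ for all $r$ with $r_\nu$ even and both signs. Then:

- the probability that $j$ given bonds in direction $\nu$ all carry pairs in $\mathcal C$, with the even end point first, is at most $z_\nu(\mathcal C)^j$;
- $z_\nu$ is monotone and subadditive in $\mathcal C$.

### a) Alternating planes

Let $A,A'$ be positive definite. Let $\mathcal E$ be the event that $Q(r)\le A$ for even $r_\nu$ and $Q(r)\le A'$ for odd $r_\nu$. We denote the gradient term of eq. (1.1) by $S_0$ and claim that

$$\limsup_{L\to\infty}\frac1{Nn}\ln\int_{\mathcal E}d\chi\,e^{-S_0}\le-\frac12{\rm tr}f(A)-\frac12{\rm tr}f(A')-\gamma_\nu(A,A').\tag{4.1}$$

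Here

$$\gamma_\nu(A,A')=\frac12\int_p\cos^2p_\nu\;{\rm tr}\left[\frac1{E+\sigma(A)}-\frac1{E+\sigma(A')}\right]^2,\qquad E=\hat p^2+2\cos p_\nu\ge2.\tag{4.2}$$

Put $\alpha=\sigma(A)+\tau$ and $\alpha'=\sigma(A')+\tau$, with $\tau>0$. The indicator of $\mathcal E$ is bounded by

$$\exp\Big\{N\sum_{r_\nu\,\rm even}{\rm tr}\,\alpha(A-Q(r))+N\sum_{r_\nu\,\rm odd}{\rm tr}\,\alpha'(A'-Q(r))\Big\}.$$

The integral is now Gaussian, and its kernel couples only $p_\nu$ and $p_\nu+\pi$. In the basis of even and odd planes each such block has diagonal entries $E+\alpha$ and $E+\alpha'$, and off-diagonal entries $-2\cos p_\nu$. With $X=(E+\alpha)^{-1}$, $Y=(E+\alpha')^{-1}$ and $q=4\cos^2p_\nu$, the logarithm of its determinant is

$$\ell(\alpha,\alpha')=-\ln\det X-\ln\det Y-\sum_{j\ge1}\frac{q^j}j{\rm tr}(XY)^j .\tag{4.3}$$

The series converges because $\|X\|,\|Y\|<1/2$. Hölder's inequality gives ${\rm tr}(XY)^j\le\frac12{\rm tr}(X^{2j}+Y^{2j})$. For $j=1$ the difference between the two sides is $\frac12{\rm tr}(X-Y)^2$. Hence

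$$\ell(\alpha,\alpha')\ge\frac12\ell(\alpha,\alpha)+\frac12\ell(\alpha',\alpha')+\frac q2{\rm tr}(X-Y)^2.\tag{4.4}$$

The Gaussian free energy per site and component tends to $\frac14\int_p\ell-\frac k2\ln2\pi$. For equal arguments this is ${\rm tr}\,w(\alpha)$. Letting $\tau\to0$ and using eq. (2.4), we obtain eq. (4.1).

### b) The cost of a bond

We define

$$H_\nu(Q,Q')=\frac12F(Q)+\frac12F(Q')+\gamma_\nu(Q,Q')\tag{4.5}$$

at $m^2=m_*^2$, with the value $+\infty$ for singular matrices. Let $\mathcal C$ be closed and let $H_0<\inf_{\mathcal C}H_\nu$. We claim that, for $m^2$ in an $N$-independent neighbourhood of $m_*^2$,

$$\limsup_{L\to\infty}z_\nu(\mathcal C)\le C\,e^{-N(H_0-\mathcal F_N)}.\tag{4.6}$$

Consider first the pairs whose first entry has trace larger than $R$. There is $c_0>0$ with $U\ge{\rm tr}\,Q-C+c_0({\rm tr}\,Q)^2$. The weight of the corresponding alternating event is thus at most

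$$\exp\{-Nn[kw(1)-C+c_0R^2/2+o(1)]\}.$$

We choose $R$ so that the bracket exceeds $H_0$. The second entry is treated in the same way.

The rest of $\mathcal C$ is compact. For a pair $(Q,Q')$ in it put $A=Q+\tau$ and $A'=Q'+\tau$. The quantity

$$\frac12[U(Q)+U(Q')+{\rm tr}f(A)+{\rm tr}f(A')]+\gamma_\nu(A,A')$$

tends to $H_\nu(Q,Q')$ as $\tau\to0$, so it exceeds $H_0$ for some $\tau>0$. It still does so when each $U$ is replaced by its infimum over a small neighbourhood of its argument and of $m_*^2$. We take these neighbourhoods so small that their elements are bounded above by $A$ and $A'$ respectively.

By eq. (4.1), the product of the two neighbourhoods satisfies eq. (4.6) with $C=1$. Finitely many such products cover the compact set, and subadditivity proves the claim.

If $\mathcal C$ contains all pairs, then $z_\nu=1$ and $\inf H_\nu=\mathcal F_\infty(m_*^2)$. As $m_*^2$ is arbitrary in this step, eqs. (4.6) and (2.6) give

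$$\lim_{N\to\infty}\mathcal F_N(m^2)=\mathcal F_\infty(m^2).\tag{4.7}$$

### c) Contours

Let $\mathcal U_i$ be small disjoint open neighbourhoods of the $\mathcal M_i$. We call a bond bad unless both ends lie in the same $\mathcal U_i$. The bad pairs form a closed set $\mathcal C$.

The equality $H_\nu=\mathcal F_\infty$ requires two minima with the same $\sigma$, and such a pair is not bad. Thus $\inf_{\mathcal C}H_\nu>\mathcal F_\infty(m_*^2)$. By eqs. (2.6) and (4.6) there is $\kappa'>0$ with

$$z=\max_\nu z_\nu(\mathcal C)\le e^{-\kappa'N}\tag{4.8}$$

for large $N$, large $L$ and $m^2$ near $m_*^2$.

Take two sites in a spatial coordinate plane which are not joined by good bonds in that plane. There is then a dual loop of bad bonds which either surrounds one of the sites or winds around the torus. At length $l$ there are at most $2l\,3^l$ loops of the first kind, with $l\ge4$. There are at most $4L^23^l$ of the second kind, with $l\ge L$. At least half of the bonds of a loop have the same direction, so each loop has probability at most $z^{l/2}$. The sum over loops is at most $Cz$.

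Any site $r$ is reached from the origin through two such planes and at most $N_\tau$ time-like bonds. Let $I_r$ be the indicator that $Q(0)$ and $Q(r)$ do not lie in a common $\mathcal U_i$. Then $\langle I_r\rangle\le Cz$. By the Schwarz inequality and eq. (2.7),

$$\Big\langle\frac1n\sum_r(1+{\rm tr}\,Q(r))\,I_r\Big\rangle\le C\sqrt z .\tag{4.9}$$

When the quantity inside the expectation is below a small number $\epsilon'$, the matrix $Q(0)$ lies in some $\mathcal U_i$, and $\bar Q$ lies within $C\epsilon'$ of the convex hull of $\mathcal U_i$. Markov's inequality now gives (P).

## 5. First order phase transition

### a) The jump of the free energy derivative

Assume that at $m_*^2$ the traces of the minima take two values $s_-<s_+$ and no value in between. Assume also that each $\mathcal M_i$ lies on one side of this gap.

With $\bar s={\rm tr}\,\bar Q$ we have

$$\langle e^{-hNn\bar s}\rangle=Z(m^2+h)/Z(m^2).$$

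By Chebyshev's inequality, $\bar s$ concentrates as $L\to\infty$ on the interval between the two one-sided derivatives of $\mathcal F_N$. Take $\epsilon<(s_+-s_-)/4$. By (P), the derivative $\mathcal F_N'$ cannot lie in $(s_-+\epsilon,s_+-\epsilon)$ at any point of differentiability with $|m^2-m_*^2|\le2\eta$.

On the other hand, $\mathcal F_\infty(m_*^2\pm\eta)\le\mathcal F_\infty(m_*^2)\pm\eta s_\mp$. By eq. (4.7) and concavity, $\mathcal F_N'\ge s_+-o(1)$ to the left of $m_*^2-\eta$. Similarly $\mathcal F_N'\le s_-+o(1)$ to the right of $m_*^2+\eta$. The monotone function $\mathcal F_N'$ must therefore jump across the gap. There is a point $m_N^2$ within $\eta$ of $m_*^2$ with

$$\mathcal F_N'(m_N^2-0)\ge s_+-\epsilon,\qquad\mathcal F_N'(m_N^2+0)\le s_-+\epsilon.\tag{5.1}$$

Since $\epsilon$ and $\eta$ can be arbitrarily small, $m_N^2\to m_*^2$, and the jump is at least $s_+-s_--o(1)$.

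The two-scalar theory satisfies these assumptions by section 3. The matrix $\sigma(Q)$ is invertible on $\mathcal M_0$, and its kernel on $\mathcal M_a$ is the $a$-th axis, so the three sets have different values of $\sigma$. The gap in the traces is point d). This proves the first part of result I.

The concentration of $\bar s$ also identifies the index in (P). Up to an event of vanishing probability as $L\to\infty$, it is $0$ for $m^2>m_N^2$, and it is $1$ or $2$ for $m^2<m_N^2$.

### b) The ordered side

We use Gaussian domination [16]. For every source $h$ with $\sum_rh(r)=0$,

$$\langle e^{(h,\chi_a)}\rangle\le e^{\frac12(h,(-\Delta)^{-1}h)} .$$

We average over a Gaussian $h$ with variance $t=L^{-2}$ in each non-zero mode. For $L\ge N_\tau$ we have $t\le\hat p^2/2$ for these modes, and $\sum_{p\ne0}\hat p^{-4}=O(L^4)$. Therefore

$$\big\langle e^{Nnt(\bar\rho_a-M_a^2)}\big\rangle\le\prod_{p\ne0}\Big(1-\frac t{\hat p^2}\Big)^{-N/2}\le e^{Nnt(\rho_c+o(1))+CN}.\tag{5.2}$$

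Since $nt\to\infty$, we have $M_a^2\ge\bar\rho_a-\rho_c-\epsilon$ with probability tending to one.

Let $\rho_*>\rho_c$ be the minimum of $\rho_1$ on $\mathcal M_1$. For $m^2<m_N^2$, statement (P) gives $\bar\rho_a\ge\rho_*-\epsilon$ for some $a$. Thus

$$\liminf_{L\to\infty}\langle M^2\rangle\ge(1-e^{-\kappa N})(\rho_*-\rho_c-2\epsilon).\tag{5.3}$$

For small $\epsilon$ this is the first line of eq. (1.3).

### c) The disordered side

Let $V_a=\partial U/\partial\rho_a$, evaluated at the origin of the lattice. Integration by parts with respect to a constant shift of $\chi_a$, together with translation invariance, gives

$$\langle V_a\,\bar\chi_a\cdot\chi_a(0)\rangle=N/n .$$

Let $G$ be the conditional expectation of $\bar\chi_a\cdot\chi_a(0)/2N$, given $\rho_1$ and $\rho_2$ at all sites. Given the absolute values of all components, their signs form Ising ferromagnets in zero field. Hence $G\ge0$ by the first Griffiths inequality. Moreover $\langle G\rangle=\langle M_a^2\rangle$ and $\langle V_aG\rangle=1/2n$. Eq. (2.7) gives $\langle G^2\rangle\le C$.

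On $\mathcal M_0$ we have $V_a=\sigma(\rho_a)>0$ by eq. (3.1). For small $\epsilon$ and $\eta$ there is thus $\sigma_0>0$ such that $V_a\ge\sigma_0$ within $\epsilon$ of $\mathcal M_0$. Everywhere else $V_a\ge m^2$. For $m^2>m_N^2$ it follows that

$$\sigma_0\langle M_a^2\rangle\le\frac1{2n}+\langle(\sigma_0-V_a)_+G\rangle\le Ce^{-\kappa N/2}+o(1).\tag{5.4}$$

After a redefinition of $\kappa$ this is the second line of eq. (1.3). Result I is proved.

## 6. Theories with several multiplets

We now take $W=a({\rm tr}\,Q)^2+B(Q^\circ)$, where $a=W(1)/k^2>0$. The proof of result II applies also to complex fields with $N/2$ entries and hermitian $Q$, since the Gaussian determinants are the same.

### a) Convex potentials

If $B\ge0$, the minimum of $F$ is a multiple of the identity. Its trace $s_*$ minimizes $m^2s+as^2+kf(s/k)$. With $\sigma_*=m^2+2as_*\ge0$ we have $\mathcal F_\infty=kw(\sigma_*)-as_*^2$. For $\tau>0$,

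$$U(Q)\ge(\sigma_*+2a\tau)\,{\rm tr}\,Q-a(s_*+\tau)^2 .$$

Gaussian integration and the limit $\tau\to0$ give $\mathcal F_N\ge\mathcal F_\infty$.

The derivative $\mathcal F_\infty'=s_*$ has Lipschitz constant $1/2a$. By eq. (2.6), a jump of $\mathcal F_N'$ is at most

$$\frac{2\mathcal F_N(m^2)-\mathcal F_N(m^2+h)-\mathcal F_N(m^2-h)}h\le\frac h{2a}+\frac{2C}{Nh}.\tag{6.1}$$

The choice $h=N^{-1/2}$ proves IIa.

### b) Non-convex potentials

For the coupling $\zeta W$ we define

$$\Phi(s)=\min_{{\rm tr}\,Q=s}[\zeta W(Q)+{\rm tr}f(Q)].\tag{6.2}$$

It suffices to show that $\Phi$ is not convex. In that case take a point where $\Phi$ lies above its convex envelope, and let $-m_*^2$ be the slope of the envelope there. At $m_*^2$ the traces of the minima have a gap around this point.

Minima on opposite sides of the gap have different $\sigma$. Otherwise the convex function ${\rm tr}f$ would have equal gradients at both, and would be affine on the segment between them. On this segment $F$ would be a quadratic polynomial, stationary at both ends, and hence constant. That would fill the gap. Thus section 5a applies.

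Put $Q=\rho_c-\zeta(d+D)$, with $d$ a number and $D$ traceless. By eq. (2.2),

$$\zeta^{-3}[f(\rho_c-\zeta u)-w(0)]\to c_3u_+^3,\qquad c_3=\frac{64\pi^2}{3T^2},$$

locally uniformly in $u$. The left side is also bounded below by a fixed positive multiple of $u_+^3$, so the minimizing $D$ stays bounded. After an affine function of $d$ is subtracted, $\zeta^{-3}\Phi$ converges for $d>0$ to

$$\Psi(d)=ak^2d^2+c_3kd^3+\min_D\varphi(d,D),\qquad\varphi=B(D)+c_3[{\rm tr}(d+D)_+^3-kd^3].\tag{6.3}$$

A pointwise limit of convex functions is convex. It therefore remains to show that $\Psi$ is not convex.

Let $-b<0$ be the minimum of $B(D)$ at ${\rm tr}D^2=1$. We have $(d+u)_+^3-d^3-3d^2u\ge3du_+^2$, and ${\rm tr}D^2\le k\,{\rm tr}D_+^2$ for traceless $D$. Hence $\varphi\ge(3c_3d/k-b)\,{\rm tr}D^2$, and $\min\varphi=0$ for large $d$. For $\|D\|\le d$ we have exactly

$$\varphi=B(D)+3c_3d\,{\rm tr}D^2+c_3{\rm tr}D^3 ,\tag{6.4}$$

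so $\min\varphi<0$ for $d<b/3c_3$.

Let $d_1\ge b/3c_3$ be the supremum of the $d$ with $\min\varphi<0$. Then $\min\varphi=0$ for $d\ge d_1$. We claim that $\varphi(d_1,D_1)=0$ for some $D_1\ne0$.

- If $d_1=b/3c_3$, take a small $D_1$ in a direction which minimizes $B$, with its sign chosen so that ${\rm tr}D_1^3\le0$.
- If $d_1>b/3c_3$, then $\varphi>0$ for small $D\neq0$, uniformly near $d_1$. Minimizers with $\varphi<0$, along a sequence $d\uparrow d_1$, stay away from zero. Any limit point serves as $D_1$.

At this point

$$\partial_d\varphi(d_1,D_1)=3c_3[{\rm tr}(d_1+D_1)_+^2-kd_1^2]>0\tag{6.5}$$

by the strict Jensen inequality. The second difference $\Psi(d_1+h)+\Psi(d_1-h)-2\Psi(d_1)$ is therefore negative for small $h$. This proves IIb.

## 7. The very weakly first order transition

We return to two scalars and consider $x\to0$ at fixed large $N$. The relevant masses are then far below the temperature. We use the three-dimensional continuum theory, with $T$ absorbed into $\lambda$ and $g$, and work in the $1/N$ expansion.

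We write the two masses as $\mu_{1,2}=\mu(1\mp y)$, with $0\le y<1$. Then $\rho_a=\rho_c-\mu_a/8\pi$ and $f(\rho_a)=w(0)+\mu_a^3/24\pi$. Up to a constant,

$$F=\frac{\lambda+g}{64\pi^2}(\mu-\tilde\mu)^2+\frac{\mu^3}{12\pi}+\frac{\mu^2y^2}{4\pi}(\mu-\mu_0),\qquad\mu_0=\frac{g-\lambda}{16\pi},\tag{7.1}$$

where $\tilde\mu$ is an affine function of $m^2$.

The symmetric solution $y=0$ becomes unstable when its mass reaches $\mu_0$. At this value of $m^2$, the elimination of $\mu$ leaves the quartic term

$$-\frac{N\mu_0^4}{2g}\,y^4=-\frac{Nx}{32\pi(1+x)}\,\mu_0^3\,y^4\tag{7.2}$$

in the free energy density $NF$.

As $x\to0$ at fixed $\mu_0$ this term disappears, and $y$ becomes a flat direction. For $x\lesssim1/N$ the term of order $N^0$ competes with it. A positive quartic contribution at that order would allow the exchange symmetry to break continuously, while both fields are still massive. The first order region would then end at $x\sim1/N$.

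The term of order $N^0$ is the determinant of the Gaussian fluctuations of the $\rho_a$ and their Lagrange multipliers [17]:

$$V_1=\frac12\int\frac{d^3p}{(2\pi)^3}\ln\left[1+\lambda(\Pi_1+\Pi_2)-(g^2-\lambda^2)\Pi_1\Pi_2\right],\tag{7.3}$$

with

$$\Pi_a=\frac{\theta_a}{8\pi p},\qquad\theta_a=\arctan\frac p{2\mu_a}.$$

Along the flat direction $\mu=\mu_0$, and for $x\to0$, the argument of the logarithm becomes $\lambda\mathcal D/8\pi p$, where

$$\mathcal D=\theta_1+\theta_2-2\theta_1\theta_2\cot\theta,\qquad\tan\theta=\frac p{2\mu_0}.\tag{7.4}$$

At large $p$, $\ln\mathcal D$ is a power series in $\mu_1/p$ and $\mu_2/p$. The divergent terms are symmetric polynomials of degree at most three in $\mu_1,\mu_2$. At fixed $\mu$ they are affine in $y^2$, and they only shift the point of instability. The coefficient of $y^4$ is finite and independent of the regularization.

To calculate it we put $u=y\cos\theta$ and use

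$$\theta_{1,2}=\theta+\sum_{j\ge1}\frac{(\pm u)^j}{j}\sin j\theta .$$

Substitution in eq. (7.4) gives

$$\frac{\mathcal D}{2\theta(1-\theta\cot\theta)}=1+u^2\frac{\sin2\theta}\theta+u^4\left[\frac{\sin4\theta}{2\theta}+\frac{\sin^3\theta\cos\theta}{3\theta(1-\theta\cot\theta)}\right]+O(u^6).\tag{7.5}$$

Since $p^2dp=8\mu_0^3\sin^2\theta\,d\theta/\cos^4\theta$, the quartic term of $V_1$ is $2J\mu_0^3y^4/\pi^2$, with

$$J=\int_0^{\pi/2}d\theta\,\sin^2\theta\left[\frac{\sin4\theta}{2\theta}-\frac{\sin^22\theta}{2\theta^2}+\frac{\sin^3\theta\cos\theta}{3\theta(1-\theta\cot\theta)}\right].\tag{7.6}$$

The integrand is positive at low momenta and negative at high momenta. In appendix B we prove that $J\le-2/15\pi$.

To leading order in $x$ and $1/N$, at fixed $Nx$, the total quartic term at the point of instability is therefore

$$-\left[\frac{Nx}{32\pi}+\frac{2|J|}{\pi^2}\right]\mu_0^3\,y^4 .\tag{7.7}$$

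It is negative for all $x>0$. The symmetric solution is not a minimum at the point where its curvature vanishes, so the system must leave it earlier, by a jump.

The mode $y$ has a kinetic term of order $N$ and a potential of order one. Its own fluctuations add only a term of order $N^{-3/2}$. We conclude that no tricritical point occurs at $x\sim1/N$, which is result III.

## 8. Conclusions

We have proved that the $N$-component two-scalar theory has a first order transition for every $x>0$ with $\lambda+g\le16$, provided $N$ is large enough. This includes the weak anisotropies for which the transition had been inferred from a runaway flow or from the limit $N=\infty$. The bound on the couplings is independent of the temperature. At the transition the order parameter jumps from an exponentially small value to a value of order one.

For $x\le0$ all discontinuities of the free energy derivative vanish as $N$ grows. For weakly coupled theories of several multiplets the same alternative is decided by the convexity of the potential in the bilinears.

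The results have the following limits.

a) The constant $N_0$ comes from a compactness argument and is not explicit. The theorems do not cover $N=1$, where the boundary is expected at $x=2$ [1,5], and they are not known to reach $N=4$.

b) The cutoff and the couplings are held fixed as $N$ grows. The range $x\lesssim1/N$ is treated only by the expansion of section 7.

c) We have not shown that the small discontinuities allowed by IIa, or the small order parameter allowed by eq. (1.3), vanish exactly.

## Appendix A: The function $\delta(\sigma)$

In terms of the heat kernel,

$$\delta(\sigma)=\frac12\int_0^\infty du\,(1-e^{-\sigma u})K(u),\qquad K(u)=\int_pe^{-u\hat p^2}=h(u)^3h_\tau(u).\tag{A.1}$$

Here $h(u)=e^{-2u}I_0(2u)$ is the kernel of one spatial direction. The time-like factor $h_\tau$ is non-increasing, is at most one, and tends to $T$.

The inequality $2-2\cos p\ge4p^2/\pi^2$ gives $\sqrt u\,h(u)\le\sqrt\pi/4$. Also $h(u)\sim(4\pi u)^{-1/2}$ for large $u$. These facts give eq. (2.2), and $\delta'(0^+)=\frac12\int uK\,du=\infty$.

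The derivative of $\sqrt u\,h(u)$ has the sign of $R(2u)-1$, where

$$R(z)=\frac1{2z}+\frac{I_1(z)}{I_0(z)},\qquad R'=1-\frac1{4z^2}-R^2 .$$

The differential equation follows from Bessel's equation. It shows that $R'<0$ wherever $R=1$. We have $R(0^+)=\infty$, and the power series give $I_1(z)\le zI_0(z)/2$, so $R(1)\le1$. It follows that $P(u)=u^{3/2}h(u)^3$ increases up to some $u_*\le1/2$ and decreases afterwards.

An integration by parts in eq. (A.1) gives

$$2\sigma\delta'-\delta=-\int_0^\infty du\,(1-e^{-\sigma u})\,u^{-1/2}(Ph_\tau)' .\tag{A.2}$$

We use $(Ph_\tau)'\le(P')_+$ and $1-e^{-\sigma u}\le\sigma u$. The right side is then at least

$$-\sigma\sqrt{u_*}\,P(u_*)\ge-\frac{\pi^{3/2}}{64\sqrt2}\,\sigma>-\frac\sigma{16},$$

since $\pi^3<32$. This is eq. (2.3).

## Appendix B: The integral $J$

We integrate by parts in eq. (7.6), using

$$\frac{\sin4\theta}{2\theta}-\frac{\sin^22\theta}{2\theta^2}=\frac14\frac d{d\theta}\frac{\sin^22\theta}\theta-\frac{\sin^22\theta}{4\theta^2}.$$

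The boundary terms vanish. In the last term of eq. (7.6) we use $1-\theta\cot\theta\ge\theta^2/3$. With $s=\sin\theta$ and $j=s/\theta$ we find

$$-J\ge\int_0^1ds\,s^2j\left[2\cos^2\theta+j\cos\theta-j^2\right].\tag{B.1}$$

Since $\cos\theta\le j\le1$, the bracket is at least $2-3s^2$. This changes sign once, from positive to negative, at $s_0=\sqrt{2/3}$. The function $j$ is decreasing and is at least $2/\pi$. Therefore

$$-J\ge j(s_0)\int_0^1ds\,s^2(2-3s^2)=\frac{j(s_0)}{15}\ge\frac2{15\pi}.\tag{B.2}$$
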